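\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Hy}{\mathbb{H}^{n+1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ct}{\operatorname{ct}}

\begin{document}
\title[Level sets in horospherically convex rings]{Hyperbolic sums and the level sets of $p$-harmonic functions in horospherically convex rings}
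\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gabriel and Lewis, the $p$-capacitary potential of a convex ring in Euclidean space has convex level sets. We determine exactly which lower curvature bounds pass from the boundary of a ring to its level sets, for every $p$, in every dimension and in every simply connected space form. In the hyperbolic space $\mathbb{H}^{n+1}$, geodesic convexity is inherited for all $p>1$, and horospherical convexity is inherited if and only if $p\le 2n+1$. In particular, the Green function of a horospherically convex domain has horospherically convex level sets.

In $\mathbb{R}^{n+1}$, a positive lower bound for the principal curvatures is inherited if and only if $\frac n2+1\le p\le 2n+1$. In this range we also prove a sharp comparison with concentric annuli. The proof is based on the linear description of balls which underlies the hyperbolic sum of Li and Xu. The range above is $\frac12\le \frac{n}{p-1}\le 2$, which is also the range of exponents for which their sum preserves horospherical convexity.
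\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{An overview of convex rings in Euclidean space}

Throughout, $n\ge1$, $1<p<\infty$, and $\M$ is the simply connected $(n+1)$-dimensional space form of curvature $c\in\{-1,0,1\}$. A \emph{body} is a compact set with nonempty interior. A \emph{convex ring} is a pair of convex bodies $K_0\subset\inte K_1$, and we write $\Omega=\inte K_1\setminus K_0$. The \emph{$p$-potential} of the ring is the continuous function $v$ on $\M$ which satisfies
\begin{equation}\label{eq-ring}
\operatorname{div}\big(|\bn v|^{p-2}\bn v\big)=0\ \text{ in }\Omega,\qquad v=0\ \text{ on }K_0,\qquad v=1\ \text{ on }\M\setminus\inte K_1,
\end{equation}
the equation being understood weakly. Thus $1-v$ is the usual capacitary potential. Gabriel \cite{Gab57} treated harmonic functions in $\mathbb{R}^3$, and Lewis proved the general result.

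\begin{thmA}[\cite{Lew77}]
For every convex ring in $\mathbb{R}^{n+1}$ and every $p>1$, the sets $\{v\le t\}$, $0<t<1$, are convex.
\end{thmA}

Other proofs and extensions are due to Caffarelli and Spruck \cite{CS82}, Korevaar \cite{Kor90}, and Colesanti and Salani \cite{CS03}.

The next question is whether the level sets are at least as curved as the boundary. For harmonic functions in the plane this was proved by Ortel and Schneider \cite{OS83} and Longinetti \cite{Lon83}, and Longinetti \cite{Lon87} also studied the least curvature of a level curve as a function of the level. Jost, Ma and Ou \cite{JMO12} obtained curvature estimates for $p$-harmonic functions in dimensions two and three. Ma, Ou and Zhang \cite{MOZ10} estimated the Gauss curvature in all dimensions, and their results include the planar minimum principle for $\frac32\le p\le3$. The least principal curvature was estimated by Chang, Ma and Yang \cite{CMY10} and by Guan and Xu \cite{GX13}. In general dimension, those bounds involve the gradient or other norms of the solution.

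\subsection{Motivation: convex rings in hyperbolic space}

For $p=2$, Theorem A was extended to $\mathbb{H}^2$ by Papadimitrakis \cite{Pap92}, and to space forms by Ma and Zhang \cite{MZ14}. In hyperbolic space there is a second natural notion of convexity. A body is \emph{horospherically convex} (\emph{h-convex}) if it is an intersection of closed horo-balls.

Convexity of solutions on h-convex domains has been studied intensively in the last two years. Wei and Xiao \cite{WX25} proved log-concavity of the first Dirichlet eigenfunction when the diameter is small. Dai, Ennis, Nguyen and Wei \cite{DENW26} removed this restriction in $\mathbb{H}^2$ and showed that the level sets are h-convex there. Zhang and Zhou \cite{ZZ26a,ZZ26b} studied the torsion function and the level sets of the eigenfunction in higher dimensions. For problem \eqref{eq-ring}, the conformally invariant case $p=n+1$ can be reduced to Theorem A, because a body is h-convex exactly when it is convex in every half-space model. We have found no result on h-convexity for other exponents, not even for harmonic functions in $\mathbb{H}^3$.

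These problems, and the Euclidean one above, are instances of a single question.

\begin{defn}
Let $k\ge0$. A \emph{$k$-ball} is a closed convex domain in $\M$ bounded by a complete hypersurface whose principal curvatures for the outward normal all equal $k$. A body is \emph{$k$-convex} if it is an intersection of $k$-balls. A ring is \emph{$k$-convex} if $K_0$ and $K_1$ are $k$-convex.
\end{defn}

Thus $0$-convex means convex, and $1$-convex in $\Hy$ means h-convex. A smooth $k$-convex body has principal curvatures at least $k$.

\emph{For which $n$, $p$ and $k$ do the level sets of the $p$-potential inherit $k$-convexity from the ring?}

\subsection{Main results}

We answer this question completely. Put
\[
q=\frac{n}{p-1}.
\]

\begin{thm}\label{thm-main}
Let $k\ge0$. The following statements are equivalent.
\begin{enumerate}
\item For every $k$-convex ring in $\M$, the sets $\{v\le t\}$, $0<t<1$, are $k$-convex.
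\item Either $k=0$, or
\begin{equation}\label{eq-range}
q\ge\tfrac12\qquad\text{and}\qquad (2-q)(k^2+c)\ge0 .
\end{equation}
\end{enumerate}
If \textup{(2)} fails, then \textup{(1)} fails for a ring with smooth boundary.
\end{thm}

No regularity of the ring is assumed in (1). Explicitly, $k$-convexity is inherited exactly in the following cases.
\[
\begin{array}{l|l|l}
\text{space}&\text{curvature bound}&\text{exponents}\\ \hline
\Hy,\ \mathbb{R}^{n+1},\ \mathbb{S}^{n+1}&k=0&1<p<\infty\\
\Hy&0<k<1&1<p\le \frac n2+1\\
\Hy&k=1&1<p\le 2n+1\\
\Hy&k>1&\frac n2+1\le p\le 2n+1\\
\mathbb{R}^{n+1},\ \mathbb{S}^{n+1}&k>0&\frac n2+1\le p\le 2n+1
\end{array}
\]
The first line extends the result of \cite{MZ14} from $p=2$ to all $p$. The last line shows that the planar range $\frac32\le p\le3$ of \cite{MOZ10} is optimal. It also shows that, for harmonic functions in $\mathbb{R}^{n+1}$, the least principal curvature of the level sets can drop below its boundary minimum precisely when $n\ge3$. We claim no novelty for the implication $(2)\Rightarrow(1)$ in the cases recalled above, nor for harmonic functions in $\mathbb{R}^3$, for which see \cite{CMY10,JMO12}.

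\begin{cor}\label{cor-green}
Let $K\subset\Hy$ be an h-convex body.
\begin{enumerate}
\item Let $p\le 2n+1$. Let $u$ be continuous, equal to $1$ on $K$, $p$-harmonic outside $K$, and tending to $0$ at infinity. Then $\{u\ge t\}$ is h-convex for $0<t<1$.
\item Let $\Gamma$ be the positive Green function of the Laplacian on $\inte K$, with any pole. Then $\{\Gamma\ge t\}$ is h-convex for $t>0$.
\end{enumerate}
\end{cor}

For $\frac12\le q\le2$ there is a sharp quantitative version. For $a\in\mathbb{R}$ let $\sn_a$ solve $y''+ay=0$ with $y(0)=0$ and $y'(0)=1$. Put $\ct=\sn_c'/\sn_c$, so that a geodesic sphere of radius $R$ has principal curvatures $\ct R$.

\begin{thm}\label{thm-comparison}
Let $\frac n2+1\le p\le 2n+1$ and $0<R_0<R_1$, with $R_1<\frac\pi2$ if $c=1$. Let $(K_0,K_1)$ be a ring with smooth boundary such that $K_i$ is $(\ct R_i)$-convex. Then the principal curvatures of $\{v=t\}$ are at least $\ct R(t)$, where
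\[
\int_{R_0}^{R(t)}\sn_c^{-q}(r)\,dr=t\int_{R_0}^{R_1}\sn_c^{-q}(r)\,dr .
\]
Equality holds for concentric balls of radii $R_0$ and $R_1$.
\end{thm}

\subsection{The role of the hyperbolic sum}

Li and Xu \cite{LX22} identify a future time-like vector in $\mathbb{R}^{n+1,1}$ with the ball that its past light cone cuts out of $\Hy$. This allows them to add points and sets in hyperbolic space, extending the harmonic sum of Gallego, Solanes and Teufel \cite{GST13}. We use this idea in place of the Euclidean convex combination. A boundary point of the h-convex hull of a set is the point of a hyperbolic sum $\sum\mu_i\cdot X_i$ on a supporting horosphere, where the $X_i$ belong to the set. The same linear relation makes sense for every $k$ and $c$.

We then compare $v$ at such a point with $v$ at the points $X_i$. This is Gabriel's method, in the envelope form of \cite{CS03}. Euclidean translations are replaced by Killing fields, which were used for planar eigenfunction problems in \cite{GP24,DENW26}. Everything reduces to the convexity of one explicit function on the boundary of a $k$-ball (Lemma \ref{lem-Psi}). Its Hessian is the tensor that decides whether the hyperbolic $q$-sum of two nearby points is h-convex (Remark \ref{rem-LX}). This is why the interval $\frac12\le q\le2$ of \cite{LX22} reappears.

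\subsection{Organization of the paper}

Section \ref{sec-balls} describes $k$-balls and $k$-convex hulls in linear terms. Section \ref{sec-variation} computes the second variation of a $k$-ball under a Killing flow. The implication $(2)\Rightarrow(1)$ of Theorem \ref{thm-main} is proved in Section \ref{sec-sufficiency}, and the counterexamples are constructed in Section \ref{sec-counter}. Section \ref{sec-applications} contains the proofs of Corollary \ref{cor-green} and Theorem \ref{thm-comparison}.

\section{$k$-balls and $k$-convex hulls}\label{sec-balls}

\subsection{Defining functions}

We regard $\Hy$ as the hyperboloid in $\mathbb{R}^{n+1,1}$ and $\mathbb{S}^{n+1}$ as the unit sphere in $\mathbb{R}^{n+2}$. The metric and connection of $\M$ are $\bar g$ and $\bn$. Those of a hypersurface are $g$ and $\nabla$.

If $c=\pm1$, let $\V$ consist of the restrictions to $\M$ of affine functions. If $c=0$, let $\V$ be spanned by $|x|^2$ and the affine functions. This is the classical linear model of M\"obius geometry. Each $h\in\V$ satisfies
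\begin{equation}\label{eq-V}
\bn^2h=(\lambda(h)-ch)\,\bar g
\end{equation}
with a constant $\lambda(h)$. At any point $X$, the data $h(X)$, $\bn h(X)$ and $\lambda(h)$ can be prescribed freely, and they determine $h$. By \eqref{eq-V}, the function
\begin{equation}\label{eq-Q}
Q(h,h')=\langle\bn h,\bn h'\rangle-\lambda(h)h'-\lambda(h')h+c\,hh'
\end{equation}
is constant on $\M$. Hence $Q$ is a symmetric bilinear form on $\V$.

The $k$-ball with a boundary point $X$ and outward unit normal $\nu$ at $X$ is $D=\{\ell\le0\}$, where $\ell\in\V$ has $\ell(X)=0$, $\bn\ell(X)=\nu$ and $\lambda(\ell)=k$. Then $Q(\ell,\ell)=1$, so $\nu=\bn\ell$ along $\Sigma=\partial D$. Geodesic balls whose curvature is at least $k$ are $k$-convex. We put
\[
\omega=k^2+c .
\]
The hypersurface $\Sigma$ is connected and complete. If $\omega>0$, it is a geodesic sphere of intrinsic diameter $\pi/\sqrt\omega$. For $h\in\V$, formulas \eqref{eq-Q} and \eqref{eq-V} give on $\Sigma$
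\begin{equation}\label{eq-restrict}
\partial_\nu h=kh+Q(h,\ell),\qquad \nabla^2h+\omega h\,g=\big(\lambda(h)-kQ(h,\ell)\big)g .
\end{equation}
Define
\[
\J=\{f\in\V:\ \lambda(f)=0,\ Q(f,\ell)=0\}.
\]
An element of $\J$ is determined by its value and its tangential gradient at one point of $\Sigma$, and these are arbitrary. So $\dim\J=n+1$. For $f\in\J$ we have on $\Sigma$
\begin{equation}\label{eq-J}
\partial_\nu f=kf,\qquad \nabla^2f=-\omega f\,g,\qquad Q(f,f)=|\nabla f|^2+\omega f^2 .
\end{equation}

\subsection{Combinations of points}

\begin{defn}
A point $Y\in\Sigma$ is a \emph{combination} of $X_1,\dots,X_l\in\Sigma$ with weights $\mu_i>0$ if
\[
f(Y)=\sum_i\mu_if(X_i)\qquad\text{for all }f\in\J .
\]
The points $X_i$ are \emph{independent} if the evaluations $\delta_{X_i}\in\J^*$ are linearly independent.
\end{defn}

\begin{rem}
In $\Hy$ we have $\ell=-\langle\cdot,T\rangle-k$, where $T=kX-\nu$ is constant along $\Sigma$, and $\J=\{\langle\cdot,E\rangle: E\perp T\}$. So the definition says that $\sum\mu_iX_i-Y$ is a multiple of $T$. For $k=1$ the vector $T=X-\nu$ is null, and it is the vector which defines the horospherical Gauss map. In that case $\sum\mu_i=1$, and $Y$ lies on the past light cone of $\sum\mu_iX_i$. In the language of \cite{LX22}, $Y$ is the point where the hyperbolic sum $\mu_1\cdot X_1+_1\dots+_1\mu_l\cdot X_l$ touches the horosphere $\Sigma$.
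\end{rem}

\begin{lem}\label{lem-Jensen}
Let $\psi\in C^2(\Sigma)$ satisfy $\nabla^2\psi+\omega\psi\,g\ge0$, and let $Y\in\Sigma$. Then there is $h\in\J$ with $h\le\psi$ on $\Sigma$ and $h(Y)=\psi(Y)$. Consequently, if $Y$ is a combination of the $X_i$ with weights $\mu_i$, then
\[
\psi(Y)\le\sum_i\mu_i\psi(X_i).
\]
\end{lem}

\begin{proof}
Let $h\in\J$ agree with $\psi$ to first order at $Y$. Along a minimizing unit speed geodesic of $\Sigma$ issuing from $Y$, the function $y=\psi-h$ satisfies $y(0)=y'(0)=0$ and $y''+\omega y\ge0$. Therefore
\[
y(s)=\int_0^s\sn_\omega(s-\sigma)\,(y''+\omega y)(\sigma)\,d\sigma\ge0,
\]
since $s\le\pi/\sqrt\omega$ when $\omega>0$. Finally, $\psi(Y)=h(Y)=\sum\mu_ih(X_i)\le\sum\mu_i\psi(X_i)$.
\end{proof}

\begin{lem}\label{lem-contains}
If $Y$ is a combination of $X_1,\dots,X_l$, then every $k$-ball which contains the $X_i$ contains $Y$.
\end{lem}

\begin{proof}
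Let $D'=\{\ell'\le0\}$ be such a $k$-ball. If $\partial D'$ misses $\Sigma$, then $\ell'<0$ on the connected set $\Sigma$, and we are done. Otherwise we evaluate \eqref{eq-Q} at a common point and get $Q(\ell',\ell)\le1$. By \eqref{eq-restrict},
\begin{equation}\label{eq-ellprime}
\nabla^2\ell'+\omega\ell' g=k\big(1-Q(\ell',\ell)\big)g\ge0\quad\text{on }\Sigma .
\end{equation}
Lemma \ref{lem-Jensen} gives $\ell'(Y)\le\sum\mu_i\ell'(X_i)\le0$.
\end{proof}

\subsection{Moving a $k$-ball}

If $a,b\in\V$ and $\lambda(a)=\lambda(b)=0$, then $a\bn b-b\bn a$ is a Killing field by \eqref{eq-V}. Fix $Y\in\Sigma$, and let $b\in\V$ be given by $b(Y)=0$, $\bn b(Y)=\nu$ and $\lambda(b)=0$. Then $Q(b,\ell)=1$. For $f\in\J$ put
\[
\xi_f=f\,\bn b-b\,\bn f,
\]
and let $\Phi^f_s$ be the flow of $\xi_f$. Expressing the inner products of gradients by \eqref{eq-Q}, we find on $\M$
\begin{equation}\label{eq-xi}
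\xi_f\ell=f,\qquad \xi_ff=Q(b,f)f-Q(f,f)\,b .
\end{equation}
In particular $\langle\xi_f,\nu\rangle=f$ on $\Sigma$. The $k$-ball $\Phi^f_s(D)$ has the defining function
\begin{equation}\label{eq-ells}
\ell\circ\Phi^f_{-s}=\ell-sf+\tfrac12s^2\,\xi_ff+O(s^3).
\end{equation}

\subsection{The $k$-convex hull}

The \emph{$k$-convex hull} of a set is the intersection of all $k$-balls which contain it.

\begin{lem}\label{lem-hull}
Let $E$ be a nonempty compact subset of the interior of some $k$-ball, and let $C$ be its $k$-convex hull.
\begin{enumerate}
\item If $Y\notin C$, then some $k$-ball contains $E$ in its interior and does not contain $Y$.
\item If $Y\in\partial C$, then there is a $k$-ball $D\supset E$ such that $Y\in\partial D$ and $Y$ is a combination of independent points of $E\cap\partial D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D\supset E$ be a $k$-ball, and put $Z=E\cap\Sigma$. We first show that some $f_+\in\J$ is positive on $Z$. We may assume that $Z\neq\emptyset$. If $\omega\le0$, take $f_+$ with value $1$ and tangential gradient $0$ at one point. Then $f_+\ge1$ on $\Sigma$ by \eqref{eq-J}. If $\omega>0$, let $E\subset\inte D'$ with $D'=\{\ell'\le0\}$. A geodesic sphere cannot lie in the interior of a ball of the same radius, so $\Sigma$ meets $\partial D'$. By \eqref{eq-ellprime} and Lemma \ref{lem-Jensen}, there is $h\in\J$ with $h\le\ell'$ on $\Sigma$. We take $f_+=-h$.

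By \eqref{eq-ells} and compactness, if $f\in\J$ is positive on $Z$, then
\begin{equation}\label{eq-move}
E\subset\inte\Phi^f_s(D)\quad\text{for all small }s>0 .
\end{equation}
Statement (1) follows by applying this to $f_+$ and to a $k$-ball $D\supset E$ with $Y\notin D$.

For (2), take $Y_j\to Y$ with $Y_j\notin C$, and $k$-balls $D_j\supset E$ with $Y_j\notin D_j$. Each $\partial D_j$ meets the segment from $Y$ to $Y_j$. So a subsequence of the defining functions converges, and we obtain a $k$-ball $D\supset E$ with $Y\in\Sigma=\partial D$. The convex cone in $\J^*$ generated by $\{\delta_X:X\in Z\}$ is closed, because $Z$ is compact and $f_+>0$ on $Z$.

Suppose that $\delta_Y$ is not in this cone. Then some $f\in\J$ has $f\ge0$ on $Z$ and $f(Y)<0$. After adding a small multiple of $f_+$, we have $f>0$ on $Z$. By \eqref{eq-move} and \eqref{eq-ells}, the $k$-ball $\Phi_s^f(D)$ contains $E$ and not $Y$ for small $s>0$. This contradicts $Y\in C$. Hence $\delta_Y$ lies in the cone, and Carath\'eodory's theorem for cones gives (2).
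\end{proof}

\section{The second variation of a $k$-ball}\label{sec-variation}

Keep the notation of Section \ref{sec-balls}. For $f\in\J$ define two functions on $\Sigma$ by
\begin{equation}\label{eq-Psi}
A=kf^2-\xi_ff,\qquad \Psi=qkf^2-A .
\end{equation}

\begin{lem}\label{lem-acc}
Let $\gamma$ be a smooth curve with $\gamma(s)\in\Phi^f_s(\Sigma)$, $\gamma(0)=X$ and $\gamma'(0)=f(X)\nu$. Then its covariant acceleration satisfies $\langle\gamma''(0),\nu\rangle=A(X)$.
\end{lem}

\begin{proof}
Differentiate $\ell\circ\Phi^f_{-s}(\gamma(s))=0$ twice at $s=0$. By \eqref{eq-ells}, \eqref{eq-V} and \eqref{eq-J},
\[
kf^2+\langle\gamma''(0),\nu\rangle-2kf^2+\xi_ff=0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem-Psi}
On $\Sigma$ we have
\begin{equation}\label{eq-key}
\nabla^2\Psi+\omega\Psi g=k\Big((2q-2)\,df\otimes df+\big(|\nabla f|^2+(2-q)\,\omega f^2\big)g\Big).
\end{equation}
If $k=0$ or \eqref{eq-range} holds, then $\nabla^2\Psi+\omega\Psi g\ge0$.
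\end{lem}

\begin{proof}
By \eqref{eq-xi}, $\Psi=(q-1)kf^2+Q(b,f)f-Q(f,f)\,b$. By \eqref{eq-J} and \eqref{eq-restrict},
\[
\nabla^2f+\omega fg=0,\qquad \nabla^2(f^2)+\omega f^2g=2\,df\otimes df-\omega f^2g,\qquad \nabla^2b+\omega b\,g=-kg .
\]
Together with $Q(f,f)=|\nabla f|^2+\omega f^2$, this gives \eqref{eq-key}. On a unit vector $e$, the right-hand side of \eqref{eq-key} is at least $k\big((2q-1)\,df(e)^2+(2-q)\omega f^2\big)$.
\end{proof}

\begin{rem}\label{rem-LX}
Let $e\in\mathbb{S}^n$ and $f(z)=\langle e,z\rangle$. The exponentials of the horospherical support functions of the points $(\pm\sinh\varepsilon\,e,\cosh\varepsilon)\in\Hy$ are $\varphi_\pm=\cosh\varepsilon\mp f\sinh\varepsilon$. Their hyperbolic $q$-sum with weights $\frac12$, in the sense of \cite{LX22}, corresponds to
\[
\varphi=\Big(\frac{\varphi_+^q+\varphi_-^q}{2}\Big)^{1/q}=1+\frac{\varepsilon^2}{2}\big(1+(q-1)f^2\big)+O(\varepsilon^4).
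\]
The tensor $A[\varphi]$ of \cite{LX22}, whose nonnegativity expresses h-convexity, is then $\varepsilon^2/2$ times the bracket in \eqref{eq-key} with $\omega=1$, up to $O(\varepsilon^4)$. So Lemma \ref{lem-Psi} is an infinitesimal form of the inequality by which Li and Xu show that their sum is well defined for $\frac12\le q\le2$.
\end{rem}

\section{Convexity of the level sets}\label{sec-sufficiency}

\subsection{Facts about $p$-harmonic functions}

Our rings lie in a single coordinate chart and have Lipschitz boundary. We use the following standard results.
\begin{enumerate}
\item[(P1)] Problem \eqref{eq-ring} has a unique continuous solution. The comparison principle holds on bounded open sets, and a $p$-harmonic function is constant near an interior local extremum \cite[Chapters 3, 6, 7]{HKM93}. In particular $0<v<1$ in $\Omega$.
\item[(P2)] A $p$-harmonic function $v$ is of class $C^1$ \cite{Tol84}. Near a point where $\bn v\ne0$ it is smooth, by Schauder theory, and it satisfies
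\[
\N v:=\Delta v+(p-2)\,\frac{\bn^2v(\bn v,\bn v)}{|\bn v|^2}=0 .
\]
\item[(P3)] Let $B$ be a small open ball with $\overline B\subset\Omega$. If $v>v(X)$ in $B$ for some $X\in\partial B$, then $\bn v(X)\ne0$. This is Hopf's lemma. It follows by comparison with the radial solution $\int\sn_c^{-q}(r)\,dr$ on an annulus.
\end{enumerate}

\subsection{The maximum principle}

\begin{thm}\label{thm-suff}
Suppose that $k=0$ or that \eqref{eq-range} holds. For every $k$-convex ring, the sets $E_t=\{v\le t\}$, $0<t<1$, are $k$-convex. Moreover $\bn v\neq0$ in $\Omega$, so the sets $E_t$ have smooth boundary $\{v=t\}$.
\end{thm}

\begin{proof}
For $0\le t<1$ let $C_t$ be the $k$-convex hull of $E_t$. The set $E_t$ is a compact subset of $\inte K_1$, so Lemma \ref{lem-hull} applies to it. Every isometry close to the identity maps $E_t$ into $K_1$, and hence maps $C_t$ into $K_1$. Therefore $C_t\subset\inte K_1$.

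Suppose that $C_t\ne E_t$ for some $t$. Put $\eta(s)=s-\varepsilon s(1-s)$. For small $\varepsilon\in(0,1)$ we have
\[
M:=\sup\{\eta(v(Y))-t:\ 0\le t<1,\ Y\in C_t\}>0 .
\]
Note that $\eta(s)\le s$, $\eta'>0$ and $\eta''>0$ on $[0,1]$. We derive a contradiction in five steps.

\medskip
\textbf{Step 1. The extremal configuration.}
A maximizing sequence $(t_j,Y_j)$ subconverges to some $(t,Y)$ with $t\le1-M$. If $Y\notin C_t$, Lemma \ref{lem-hull}(1) gives a $k$-ball which omits $Y$ and contains $E_{t_j}$ for large $j$. This is impossible, since $Y_j\in C_{t_j}$ and $Y_j\to Y$. So $M$ is attained at $(t,Y)$.

We have $t>0$, because $C_0=K_0$. Also $t<v(Y)<1$, and $Y$ maximizes $v$ over $C_t$. By (P1), the set $\{v=v(Y)\}\cap\inte C_t$ is open and closed in the connected set $\inte C_t$. It misses $K_0\subset\inte C_t$, so it is empty. Hence $Y\in\partial C_t$.

By Lemma \ref{lem-hull}(2), there is a $k$-ball $D\supset E_t$ such that $Y\in\Sigma=\partial D$ is a combination of independent points $X_1,\dots,X_l\in E_t\cap\Sigma$, with weights $\mu_i>0$. We have $v>t$ outside $D$. Thus
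\begin{equation}\label{eq-touch}
v\ge t\ \text{ on }\Sigma,\qquad v(X_i)=t .
\end{equation}
By (P3) and \eqref{eq-touch}, $\bn v(X_i)$ is a positive multiple of $\nu$. In particular $v$ is smooth near $X_i$. Since the $X_i$ are independent, there is $f\in\J$ with
\begin{equation}\label{eq-gradX}
f(X_i)>0,\qquad\bn v(X_i)=\frac{\nu}{f(X_i)} .
\end{equation}
Then $f(Y)=\sum\mu_if(X_i)>0$.

\medskip
\textbf{Step 2. Three kinds of variations.}
Let $\J_0$ be the space of those $h\in\J$ which vanish at all $X_i$. Let $F\subset\Sigma$ be the common zero set of $\J_0$. It contains the $X_i$ and $Y$. By \eqref{eq-J}, $Q$ is positive definite on $\J_0$. Choose an orthonormal basis $\{h_\alpha\}$ of $\J_0$. Subtracting an element of $\J_0$ from $f$, we may assume that $Q(f,h_\alpha)=0$ for all $\alpha$.

Along $F$, the vectors $e_\alpha=\bn h_\alpha$ are orthonormal by \eqref{eq-Q}, and they are tangent to $\Sigma$ by \eqref{eq-J}. So $F$ is a submanifold, and $\nu$ and the $e_\alpha$ span its normal bundle in $\M$. For $X\in F$, the functional $\delta_X$ lies in the span of the $\delta_{X_i}$. Hence, if $X_i',Y'\in F$ are close to $X_i,Y$, then $Y'$ is a combination of the $X_i'$.

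Consider smooth curves $\gamma_P$ with $\gamma_P(0)=P$, one for each $P\in\{X_1,\dots,X_l,Y\}$. Call this family \emph{admissible} if, for all small $|s|$, every $k$-ball containing the points $\gamma_{X_i}(s)$ contains $\gamma_Y(s)$. For such a family the definition of $M$ gives
\begin{equation}\label{eq-basic}
\eta\big(v(\gamma_Y(s))\big)\le M+\max_iv(\gamma_{X_i}(s)),\quad\text{with equality at }s=0 .
\end{equation}
By Lemma \ref{lem-contains}, every family of curves in $F$ is admissible. Admissibility is preserved if one isometry, depending smoothly on $s$, is applied to all the curves. We use the following families.
\begin{enumerate}
\item[(a)] The points $X_i$ are fixed, and $\gamma_Y$ is an arbitrary curve in $F$.
\item[(b)] All points move by the flow of the Killing field $f\bn h_\alpha-h_\alpha\bn f$. By \eqref{eq-Q} this field annihilates $\ell$, and along $F$ it equals $fe_\alpha$. So the curves lie in $\Sigma$, and $\gamma_P'(0)=f(P)e_\alpha$.
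\item[(c)] Let $b$ and $\xi_f$ be based at $Y$. Evaluation at $Y$ shows that $Q(b,h_\alpha)=0$. Together with $Q(f,h_\alpha)=0$, this gives $\xi_f\perp e_\alpha$ along $F$. Hence $f\nu-\xi_f$ is tangent to $F$. Let $\zeta_P$ be a curve in $F$ through $P$ with this initial velocity, and put $\gamma_P(s)=\Phi_s^f(\zeta_P(s))$. Then $\gamma_P(s)\in\Phi^f_s(\Sigma)$ and $\gamma_P'(0)=f(P)\nu$.
\end{enumerate}

\medskip
\textbf{Step 3. First order conditions.}
Write $w=v$ near the points $X_i$, and $w=\eta(v)$ near $Y$. By \eqref{eq-gradX}, the derivative $(w\circ\gamma_{X_i})'(0)$ has a value $a$ which does not depend on $i$. Here $a=0$ in cases (a) and (b), and $a=1$ in case (c). Since $w$ is $C^1$ near $Y$, inequality \eqref{eq-basic} forces $(w\circ\gamma_Y)'(0)=a$. The vectors $\gamma_Y'(0)$ in (a), (b) and (c) span $T_Y\M$. Therefore
\begin{equation}\label{eq-grad}
\bn w(P)=\frac{\nu}{f(P)}\qquad\text{for all }P\in\{X_1,\dots,X_l,Y\}.
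\end{equation}
In particular $w$ is smooth near $Y$ as well, and by (P2)
\begin{equation}\label{eq-N}
\N w(X_i)=0,\qquad \N w(Y)=(p-1)\,\eta''\,|\bn v(Y)|^2>0 .
\end{equation}

\medskip
\textbf{Step 4. Second order conditions.}
We claim that each of the families (a), (b), (c) satisfies
\begin{equation}\label{eq-second}
f(Y)\,(w\circ\gamma_Y)''(0)\le\sum_i\mu_if(X_i)\,(w\circ\gamma_{X_i})''(0).
\end{equation}
Choose $h\in\J$ with $h(X_i)=-f(X_i)(w\circ\gamma_{X_i})''(0)$, and apply the isometry $\Phi^h_{s^2/2}$ to all the curves. By \eqref{eq-grad}, this adds $h(P)/f(P)$ to $(w\circ\gamma_P)''(0)$. For the new family, the right-hand side of \eqref{eq-basic} is $M+t+as+O(s^3)$. Hence $(w\circ\gamma_Y)''(0)+h(Y)/f(Y)\le0$. Since $h(Y)=\sum\mu_ih(X_i)$, this is \eqref{eq-second}.

At each $P$ define the bilinear form $\beta=f\,\bn^2w-kg$ on $T_P\Sigma$. For a curve $\gamma$ in $\Sigma$ through $P$, we have $f\,(w\circ\gamma)''(0)=\beta(\gamma',\gamma')$. So \eqref{eq-touch} gives $\beta\ge0$ at $X_i$. Family (a) gives $\beta\le0$ on $T_YF$. Family (b) gives
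\[
\big(f^2\beta(e_\alpha,e_\alpha)\big)(Y)\le\sum_i\mu_i\big(f^2\beta(e_\alpha,e_\alpha)\big)(X_i).
\]
These three facts imply
\begin{equation}\label{eq-trace}
(f^2\tr\beta)(Y)\le\sum_i\mu_i\,(f^2\tr\beta)(X_i).
\end{equation}
For family (c), Lemma \ref{lem-acc} turns \eqref{eq-second} into
\begin{equation}\label{eq-normal}
(f^3w_{\nu\nu}+A)(Y)\le\sum_i\mu_i\,(f^3w_{\nu\nu}+A)(X_i),
\end{equation}
where $w_{\nu\nu}=\bn^2w(\nu,\nu)$.

\medskip
\textbf{Step 5. The contradiction.}
At each $P$ we have $f^3\N w=(p-1)f^3w_{\nu\nu}+f^2(\tr\beta+nk)$. By \eqref{eq-Psi} and $n=(p-1)q$, this reads
\[
(p-1)(f^3w_{\nu\nu}+A)+f^2\tr\beta=f^3\N w-(p-1)\Psi .
\]
Add $(p-1)$ times \eqref{eq-normal} to \eqref{eq-trace}, and use \eqref{eq-N}. The result is
\[
\Psi(Y)>\sum_i\mu_i\Psi(X_i).
\]
This contradicts Lemmas \ref{lem-Psi} and \ref{lem-Jensen}. Hence $E_t=C_t$ for all $t$.

Finally, let $X\in\Omega$ and $t=v(X)$. Then $X$ maximizes $v$ over $E_t$, so $X\in\partial E_t$ as in Step 1. Some $k$-ball supports $E_t$ at $X$, and (P3) gives $\bn v(X)\ne0$. This completes the proof of Theorem \ref{thm-suff}.
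\end{proof}

\section{Counterexamples}\label{sec-counter}

Theorem \ref{thm-main} follows from Theorem \ref{thm-suff} and the next result.

\begin{thm}\label{thm-counter}
Suppose that $k>0$ and that \eqref{eq-range} fails. Then there is a $k$-convex ring with smooth boundary for which $\{v\le\frac12\}$ is not $k$-convex.
\end{thm}

\begin{proof}
We use a ring which is very thin near one point, and which is bounded there by two congruent pieces of $k$-balls.

\medskip
\textbf{Step 1. Choice of the motion.}
Fix a $k$-ball $D$, a point $Y\in\Sigma=\partial D$ and a unit vector $e\in T_Y\Sigma$. Since \eqref{eq-range} fails, there is $a\in\mathbb{R}$ with $(2q-1)a^2+(2-q)\omega<0$. Let $f\in\J$ have $f(Y)=1$ and $\nabla f(Y)=ae$. By \eqref{eq-key},
\begin{equation}\label{eq-negative}
\nabla^2\Psi(e,e)+\omega\Psi<0\quad\text{at }Y .
\end{equation}

Let $B_r$ denote the open ball of radius $r$ centered at $Y$. Choose $r$ so small that $\overline B_r$ and $\overline B_{2r}$ are $k$-convex and the following holds. On $B_{3r}$ we have $f>0$, and there is a smooth function $\tau$ with nonvanishing gradient such that
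\[
\Phi_s^f(D)\cap B_{3r}=\{\tau\le s\}\quad\text{for small }|s| .
\]
This is possible by \eqref{eq-ells} and the implicit function theorem.

On $\Sigma$ we have $\bn\tau=\nu/f$, and the tangential part of $\bn^2\tau$ is $(k/f)g$. Lemma \ref{lem-acc}, applied to a curve with $\tau(\gamma(s))=s$, gives $f^2\tau_{\nu\nu}+A/f=0$. Hence $\N\tau=(p-1)\Psi/f^3$ on $\Sigma$. So the smooth function
\[
\Theta=\frac{\N\tau}{(p-1)|\bn\tau|^2}
\]
equals $\Psi/f$ on $\Sigma\cap B_{3r}$.

Let $X_\pm$ be the points at distance $\rho$ from $Y$ on the geodesic of $\Sigma$ with direction $\pm e$. By \eqref{eq-J}, $Y$ is a combination of $X_+$ and $X_-$, with both weights equal to $\mu=1/(2\sn_\omega'(\rho))$. By \eqref{eq-negative} and Taylor's formula, we can fix $\rho<r/4$ so small that $X_+$ and $X_-$ are independent and
\begin{equation}\label{eq-gap}
\Psi(Y)-\mu\Psi(X_+)-\mu\Psi(X_-)=:4\sigma>0 .
\end{equation}

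\medskip
\textbf{Step 2. The thin ring.}
For small $\varepsilon>0$ put
\[
K_0=\Phi^f_{-\varepsilon}(D)\cap\overline B_r,\qquad K_1=\Phi^f_{\varepsilon}(D)\cap\overline B_{2r}.
\]
This is a $k$-convex ring, and $\Omega\cap B_r=\{|\tau|<\varepsilon\}\cap B_r$. Let $v$ be its $p$-potential, and put $U=\varepsilon(2v-1)$. Then $|U|\le\varepsilon$, and $U=\tau$ on $\{|\tau|=\varepsilon\}\cap\overline B_r$.

Fix a smooth function $\chi\ge0$ which vanishes on $B_{r/2}$ and equals $3$ on $\partial B_r$. For $\delta>0$ define
\[
w_\pm=\tau+\tfrac12(\Theta\pm\delta)(\varepsilon^2-\tau^2)\pm\varepsilon\chi .
\]
On $\Omega\cap B_r$ we have
\[
\bn w_\pm=\bn\tau+O(\varepsilon),\qquad \bn^2w_\pm=\bn^2\tau-(\Theta\pm\delta)\,d\tau\otimes d\tau+O(\varepsilon).
\]
Therefore
\[
\N w_\pm=\mp(p-1)\,\delta\,|\bn\tau|^2+O(\varepsilon).
\]
For small $\varepsilon$, $w_+$ is thus a supersolution and $w_-$ is a subsolution. Also $w_-\le U\le w_+$ on the boundary of $\Omega\cap B_r$. By (P1), the same inequalities hold in $\Omega\cap B_r$. Since $\delta$ is arbitrary,
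\begin{equation}\label{eq-expansion}
U=\tau+\tfrac12\Theta\,(\varepsilon^2-\tau^2)+o(\varepsilon^2)\quad\text{uniformly on }\Omega\cap B_{r/2}
\end{equation}
as $\varepsilon\to0$.

\medskip
\textbf{Step 3. Loss of $k$-convexity.}
Choose $h\in\J$ with $h(X_\pm)=-\frac12\Psi(X_\pm)-\sigma f(X_\pm)$. By \eqref{eq-gap} and $f(Y)=1$, we have $h(Y)+\frac12\Psi(Y)=\sigma$. For $P\in\{X_+,X_-,Y\}$ put $P'=\Phi^h_{\varepsilon^2}(P)$. Then $\tau(P')=\varepsilon^2h(P)/f(P)+O(\varepsilon^4)$, and \eqref{eq-expansion} gives
\[
U(X_\pm')=-\sigma\varepsilon^2+o(\varepsilon^2),\qquad U(Y')=\sigma\varepsilon^2+o(\varepsilon^2).
\]
So we can fix $\varepsilon$ such that
\begin{equation}\label{eq-violation}
v(X'_\pm)<\tfrac12<v(Y').
\end{equation}
By Lemma \ref{lem-contains}, every $k$-ball containing $X_+'$ and $X_-'$ contains $Y'$. Hence $\{v\le\frac12\}$ is not $k$-convex.

\medskip
\textbf{Step 4. Smoothing.}
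The exponent $\frac n2+1$ corresponds to $q=2$, so it satisfies \eqref{eq-range} for every $k$. Let $\tilde v$ be the potential of $(K_0,K_1)$ with this exponent. By Theorem \ref{thm-suff}, the sets $\{\tilde v\le\delta\}$ and $\{\tilde v\le1-\delta\}$ form a smooth $k$-convex ring. As $\delta\to0$, its boundary approaches $\partial\Omega$, so its $p$-potential converges to $v$ uniformly by (P1). For small $\delta$ the strict inequalities \eqref{eq-violation} persist. This completes the proof of Theorem \ref{thm-counter}.
\end{proof}

\section{Applications}\label{sec-applications}

\subsection{Equilibrium potentials and Green functions}

\begin{proof}[Proof of Corollary \ref{cor-green}]
All geodesic balls in $\Hy$ are h-convex. In both cases it suffices, for each point $Y$ outside the given superlevel set, to find an h-convex body which contains that set and not $Y$.

(1) Let $1-u_R$ be the $p$-potential of the ring between $K$ and a ball of radius $R$ with fixed center. By (P1), $u_R\to u$ uniformly as $R\to\infty$. If $u(Y)<t'<t$, then for large $R$ the set $\{u_R\ge t'\}$ contains $\{u\ge t\}$ and not $Y$. It is h-convex by Theorem \ref{thm-suff}.

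(2) Here $p=2\le2n+1$. We extend $\Gamma$ by zero outside $\inte K$. Let $1-u_r$ be the potential of the ring between $K$ and the ball $\overline B_r$ centered at the pole. Let $m_r$ and $M_r$ be the minimum and the maximum of $\Gamma$ on $\partial B_r$. Then $m_r\to\infty$ and $M_r/m_r\to1$ as $r\to0$. In the ring we have $m_ru_r\le\Gamma\le M_ru_r$, and $\Gamma\ge m_r$ on $B_r$. Hence, for small $r$,
\[
\{\Gamma\ge t\}\subset\{u_r\ge t/M_r\}\subset\{\Gamma\ge tm_r/M_r\}.
\]
The middle set is h-convex by Theorem \ref{thm-suff}. If $\Gamma(Y)<t$, it omits $Y$ for small $r$.
\end{proof}

\subsection{Comparison with concentric annuli}

Theorem \ref{thm-suff} allows us to apply the maximum principle to the second fundamental form of the level sets, in the spirit of \cite{Lon87,MOZ10,CMY10}. Let $S$ be this form for the normal $\nu=\bn v/|\bn v|$, and let $H=\tr S$. In this subsection $f=1/|\bn v|$ and $m=1/(p-1)$.

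\begin{lem}\label{lem-tensor}
Let $q\ge\frac12$, and let $v$ be $p$-harmonic near $X$ with $\bn v(X)\ne0$. Let $\phi>0$ be a smooth function near $v(X)$ with $\phi'\le0$. Suppose that $B:=S-\phi(v)g\ge0$ near $X$, and that $B$ has a null vector at $X$. Then at $X$, with $\omega=\phi^2+c$,
\[
\phi''\le(q-2)\,\phi\,(\omega f^2+2f\phi').
\]
\end{lem}

\begin{proof}
The level sets $\{v=t\}$ move with velocity $f\nu$, and the equation $\N v=0$ reads $f_t=mHf^2$. Along the motion $\partial_tg=2fS$. Choose an orthonormal frame at $X$ with $B(e_1,\cdot)=0$, and keep it orthonormal by letting $\partial_te_i=-fSe_i$. In this frame the standard evolution equation of $S$ gives
\begin{equation}\label{eq-evol}
\partial_tS_{11}=-f_{11}-f\big((S^2)_{11}+c\big).
\end{equation}
Since $S_{11}\ge\phi$ with equality at $X$, we have at $X$
\[
\nabla_jS_{11}=0,\qquad \partial_tS_{11}=\phi',\qquad \partial_t^2S_{11}\ge\phi'' .
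\]
In particular $f_{11}=-\phi'-\omega f$.

By the Codazzi equation, the Christoffel symbols satisfy $\partial_t\Gamma_{11}^j=2f_1S_{1j}-\phi f_j$ at $X$. Hence
\[
\partial_t(f_{11})=(f_t)_{11}-\phi\,(2f_1^2-|\nabla f|^2)-2\phi ff_{11}.
\]
Differentiating \eqref{eq-evol} and using $|\nabla f|^2\ge f_1^2$, we obtain
\begin{equation}\label{eq-tt}
\phi''\le-(f_t)_{11}+\phi f_1^2+2\phi ff_{11}-\omega f_t-2\phi\phi'f .
\end{equation}

Now follow the geodesic of the level set with direction $e_j$, with a parallel frame, and evaluate $B$ on $e_1+s(f_1/f)(X)\,e_j$ at time $s$. The result is nonnegative and vanishes at $s=0$. We sum the second derivatives over $j$ and use $\sum_j\nabla_jS_{1j}=H_1$. This gives
\[
f^2(\Delta S)_{11}+4ff_1H_1+2f_1^2\tr B\ge0 .
\]
Simons' identity reads $H_{11}=(\Delta S)_{11}+\phi|B|^2+\omega\tr B$ at $X$. Since $H=n\phi+\tr B$, it follows that
\begin{align*}
(f_t)_{11}&=m\big(f^2H_{11}+4ff_1H_1+2Hf_1^2+2Hff_{11}\big)\\
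&\ge m\big(\omega f^2\tr B+2n\phi f_1^2+2Hff_{11}\big).
\end{align*}
Insert this into \eqref{eq-tt}, together with $f_{11}=-\phi'-\omega f$, $f_t=mHf^2$ and $mn=q$. We get
\[
\phi''\le(1-2q)\,\phi f_1^2+2mf\phi'\tr B+(q-2)\,\phi\,(\omega f^2+2f\phi').
\]
The first two terms on the right are nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comparison}]
The ring is $(\ct R_1)$-convex and $\frac12\le q\le2$, so Theorem \ref{thm-suff} applies. Since the boundary is smooth, $v\in C^{1,\alpha}(\overline\Omega)$ by \cite{Lie88}. Hopf's lemma gives $\bn v\ne0$ on $\partial\Omega$, and then $v\in C^\infty(\overline\Omega)$ by Schauder theory. So the least principal curvature of the level sets can be written as $\ct\rho$, where $\rho$ is continuous on $\overline\Omega$. We have $\rho\le R_1$ everywhere, and $\rho\le R_0$ on $\partial K_0$.

Put $G(R)=\int_{R_0}^R\sn_c^{-q}(r)\,dr$. We must show that $G(\rho)\le G(R_1)\,v$. If this fails, then for small $\varepsilon\in(0,G(R_1))$ the function
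\[
G(\rho)-G(R_1)\,v-\varepsilon v(1-v)
\]
has a positive maximum $M$, attained at some $X\in\Omega$. For $t$ near $v(X)$, define $\widetilde R(t)$ by
\[
G(\widetilde R(t))=M+G(R_1)\,t+\varepsilon t(1-t).
\]
Then $\widetilde R'>0$, and the inequality $(G\circ\widetilde R)''<0$ means that
\begin{equation}\label{eq-strict}
\widetilde R''<q\,\ct(\widetilde R)\,\widetilde R'^2 .
\end{equation}

The function $\phi=\ct\widetilde R$ satisfies the hypotheses of Lemma \ref{lem-tensor} at $X$, and $\omega=\phi^2+c>0$. Since $q\le2$ and $\omega f^2+2f\phi'\ge-\phi'^2/\omega$, the lemma gives
\[
\phi''\le(2-q)\,\phi\,\phi'^2/\omega .
\]
Now $\phi'=-\omega\widetilde R'$ and $\phi''=2\phi\,\omega\widetilde R'^2-\omega\widetilde R''$. So this says that $\widetilde R''\ge q\phi\widetilde R'^2$, contrary to \eqref{eq-strict}.

For concentric balls, $v=G(r)/G(R_1)$ with $r$ the distance to the center, and equality holds. This completes the proof of Theorem \ref{thm-comparison}.
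\end{proof}

\end{document}
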